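\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bA}{\mathbb A}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}

\title[Normal crossings and equimultiple discriminants]{Resolution up to Normal Crossings and Equimultiple Discriminants}
\author{Claude}
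\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of W{\l}odarczyk's theorem that, in characteristic zero, a canonical sequence of weighted blow-ups avoiding the normal crossings locus transforms any ideal into a normal crossings ideal. The proof covers non-reduced singularities, arbitrary codimension and a simple normal crossings boundary.

The main step, the Center Theorem, comes from one observation. If a reduced hypersurface has normal crossings at the generic point of a canonical center, then its discriminant is equimultiple along that center. Every local component of the discriminant therefore contains the generic point, and purity of the branch locus separates the branches everywhere on the center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Resolution in the sense of Hironaka modifies every singular point, including points that already have normal crossings (NC). Koll\'ar \cite[Problem~9]{Kol08} asked what can be achieved if the NC locus must be left alone. For simple normal crossings (SNC) there is no obstruction \cite{Sza94,BM12}. For NC there is one: the two branches of the pinch point $z^2=tx^2$ are exchanged by a loop in the $t$-axis, and no modification by a variety that preserves the NC locus removes this monodromy.

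The obstruction disappears when stack-theoretic weighted blow-ups \cite{ATW24,McQ20} are allowed. This was shown by Belotto da Silva--Bierstone \cite{BB26}, W{\l}odarczyk \cite{W26} and Abramovich--Temkin \cite{AT26}. The version in \cite{W26} admits non-reduced ideals of any codimension and an SNC boundary. Our aim is a simpler proof of that version.

\subsection{Related Work}

The proof in \cite{W26} constructs a Galois cover of the center that splits the initial form, and shows that this cover is \'etale. It then lifts the factorization by an infinite sequence of formal coordinate changes and applies Artin approximation. The argument of \cite{AT26} is written for reduced hypersurfaces; according to \cite[\S1.1]{W26}, it also passes through the normal cone. Belotto da Silva--Bernard--Bierstone \cite{BBB26} start from the splitting theorem of \cite{BB26}, which produces roots with fractional exponents after auxiliary blow-ups, and then show that the exponents are integers.

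Several ingredients below come from these papers. The passage from the Center Theorem to resolution is that of \cite{W26,AT26}, and the reduction to a principal ideal follows \cite{W26}. Both \cite{W26} and \cite{BBB26} use the invariant to see that the linear factors of the initial form are independent. Discriminants are used to study splitting in \cite[\S3]{BBR22}, and their equimultiplicity is a classical theme of Zariski's theory of equisingularity \cite{Zar65}. Closest to our argument is the use of purity in \cite{BB26} to exclude a non-splitting locus of codimension at least two in the center; see \cite[Remark~2.3]{BBB26}. The main work there lies in the remaining case of codimension one.

What we add is that equimultiplicity of the discriminant lets purity settle all codimensions at once. No cover of the center, formal factorization, approximation theorem or auxiliary blow-up is needed. We use no result from \cite{W26,AT26,BB26,BBB26,BBR22}.

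\subsection{The Center Theorem}

Let $\inv$ be the invariant of weighted logarithmic resolution, recalled in Section~\ref{sec:weighted}. Its level sets are smooth and support the canonical centers. The \emph{type} of an NC point records its codimension and the multiplicities of its branches (Definition~\ref{def:nc}).

\begin{theorem}[Center Theorem]\label{thm:center}
Let $X$ be smooth over a field of characteristic zero, with an SNC divisor $E$ and an ideal $\cI$. Let $C\subset V(\cI)$ be a connected component of a level set of $\inv$. If $\cI$ is NC adapted to $E$ at one point of $C$, then it is NC adapted to $E$, and of the same type, at every point of $C$.
\end{theorem}

\subsection{Discriminants and monodromy}

Over $\mathbb C$ the idea is the following. Near $p\in C$, write a reduced hypersurface with $k$ branches along the general part of $C$ as a Weierstrass polynomial of degree $k$. Its discriminant $\Delta$ has order at least $k(k-1)$ along $C$. The invariant forces the tangent cone at $p$ to consist of distinct hyperplanes, so $\Delta$ has order exactly $k(k-1)$ at $p$. Hence every component of $V(\Delta)$ through $p$ contains $C$. The monodromy of the roots is generated by small loops around these components. Each loop can be moved close to a general point of $C$, where the roots are single-valued. So there is no monodromy, and the polynomial splits at $p$. Section~\ref{sec:split} gives the algebraic proof.

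\section{Main Theorems}

All schemes and stacks are of finite type over a field $K$ of characteristic zero. Let $X$ be a smooth scheme or Deligne--Mumford stack of pure dimension, $E$ an SNC divisor on $X$, and $\cI$ a coherent ideal that is nonzero on each component of $X$. We write $X^{\nc}_*$ for the locus where $\cI$ is trivial or is NC, adapted to $E$, of a prescribed class $*$. The class may consist of all NC singularities, the reduced ones, those of given codimensions, and so on; see \S\ref{sec:defs}.

\begin{theorem}[NC-preserving principalization]\label{thm:princ}
There is a canonical sequence of weighted blow-ups
\[
\Pi\colon X_N\to\dots\to X_1\to X_0=X,
\]
with SNC boundaries $E_i$ and controlled transforms $\cI_i$, having the following properties.
\begin{enumerate}
\item The center on $X_i$ has smooth support. This support is the set where the restriction of $\inv$ to $X_i\smallsetminus (X_i)^{\nc}_*$ is maximal.
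\item This maximum strictly decreases with $i$.
\item $\Pi$ is an isomorphism over $X^{\nc}_*$.
\item $(X_N)^{\nc}_*=X_N$. Thus $\cI_N$ is NC adapted to $E_N=E'\cup D$, where $E'$ is the strict transform of $E$ and $D=\bigcup D_j$ is the exceptional divisor.
\item $\cI\cO_{X_N}=\cO_{X_N}(-\sum m_jD_j)\cdot\cI_N$ for some integers $m_j\ge0$.
\item If $*$ allows only codimension one, then $\cI\cO_{X_N}$ defines an NC divisor.
\end{enumerate}
The sequence commutes with smooth morphisms, up to omitting empty blow-ups.
\end{theorem}

\begin{theorem}[Embedded NC-preserving resolution]\label{thm:emb}
Let $Y=V(\cI)$. There is a canonical sequence of weighted blow-ups satisfying \textup{(1)--(4)}, and functorial in the same sense, in which $\cI_i$ is the ideal of the strict transform of $Y$.
\end{theorem}

\begin{theorem}[Non-embedded NC-preserving resolution]\label{thm:nonemb}
Let $Y$ be a scheme or Deligne--Mumford stack, and let $Y^{\nc}$ be its NC (respectively, reduced NC) locus. There is a canonical proper morphism of Deligne--Mumford stacks $\pi\colon Y'\to Y$ such that:
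\begin{enumerate}
\item $Y'$ is NC (respectively, reduced NC);
\item $\pi$ is an isomorphism over $Y^{\nc}$;
\item $\pi^{-1}(Y\smallsetminus Y^{\nc})$ is the support of an SNC-adapted Cartier divisor.
\end{enumerate}
In particular, $\pi$ is birational whenever $Y^{\nc}$ is dense in $Y$.
\end{theorem}

\begin{theorem}[NC compactification]\label{thm:comp}
Every separated NC Deligne--Mumford stack is a dense open substack of a proper NC Deligne--Mumford stack.
\end{theorem}

\begin{remark}
These are the main theorems of \cite{W26}, with two necessary adjustments in Theorem~\ref{thm:nonemb}. Density of $Y^{\nc}$ is not mentioned there, but it is forced by birationality. Also, item (3) is printed there with $\operatorname{Sing}Y$ in place of $Y\smallsetminus Y^{\nc}$, which contradicts (2) for a nodal curve.
\end{remark}

\subsection{Normal Crossing Ideals and Schemes}\label{sec:defs}

On stacks, local notions are read on \'etale charts. A regular system of parameters at a point $p\in X$ is \emph{adapted} to $E$ if it contains an equation of each component of $E$ through $p$. These members are \emph{divisorial}. A family of elements of $\fm_p$ is \emph{free} if it consists of non-divisorial members of an adapted system. Equivalently, it is linearly independent in $\fm_p/\fm_p^2$ modulo the divisorial parameters.

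\begin{definition}\label{def:nc}
The ideal $\cI$ is \emph{NC adapted to $E$} at $p\in V(\cI)$ if the strict henselization $\cO^{\sh}_{X,p}$ has an adapted system containing $y_1,\dots,y_r,x_1,\dots,x_k$, with the $y_i$ free, such that
\begin{equation}\label{eq:nc}
\cI\cO^{\sh}_{X,p}=(y_1,\dots,y_r,\;x_1^{a_1}\cdots x_k^{a_k}),\qquad k\ge1,\quad a_j\ge1.
\end{equation}
We put $d=\sum a_j$, and number the $x_j$ so that $x_1,\dots,x_s$ are free and $x_{s+1},\dots,x_k$ are divisorial. The \emph{type} at $p$ consists of the codimension $r+1$ and the unordered list of exponents $a_1,\dots,a_k$. The point is \emph{reduced} if all $a_j=1$, and \emph{smooth} if $d=1$.
\end{definition}

By \eqref{eq:nc}, all points of $V(\cI)$ near an NC point are NC, and their types arise by deleting exponents. A \emph{class} $*$ is any set of types stable under such deletion. The locus $X^{\nc}_*$ consists of $X\smallsetminus V(\cI)$ and the NC points with type in $*$. It is open.

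A scheme or stack $Y$ is \emph{NC} if it has local embeddings in smooth schemes under which its ideal is NC. A Cartier divisor on $Y$ is \emph{SNC-adapted} if, in suitable such embeddings, it is cut out by an SNC divisor to which that ideal is adapted.

\section{Resolution by Weighted Blow-ups}\label{sec:weighted}

\subsection{The invariant and its centers}

A \emph{center} at $p\in V(\cI)$ is an expression $\cJ=(u_1^{c_1},\dots,u_n^{c_n})$, where $u$ is an adapted system and $c_i\in\mathbb Q_{>0}\cup\{\infty\}$. We identify it with the monomial valuation $v$ for which $v(u_i)=1/c_i$. Thus each ideal $\{v\ge\lambda\}$ is generated by monomials in $u$. The center is \emph{admissible} if $v\ge1$ on $\cI_p$, and its \emph{support} is $V(u_i: c_i<\infty)$.

The \emph{label} of $\cJ$ is the non-decreasing list of the finite $c_i$, with $c_i$ replaced by a symbol $c_{i+}$ when $u_i$ is divisorial. Here $c<c_+<c'$ whenever $c<c'$. Labels are padded with $\infty$ and compared lexicographically. One defines
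\[
\inv_p(\cI)=\max\{\text{labels of admissible centers at }p\},
\]
and gives $\inv$ a least value $0$ outside $V(\cI)$.

Let $w$ be the least positive integer for which all $w_i=w/c_i$ are integers, and put $\cA=\cO_X[t^{-1},\,u_it^{w_i}:c_i<\infty]$. The \emph{weighted blow-up} of $\cJ$ is the stack quotient by $\mathbb G_m$ of $\Spec_X\cA\smallsetminus V(u_it^{w_i}:c_i<\infty)$.

As in \cite{W26}, we start from the ordinary weighted resolution theorem. It makes no assertion about preserving NC points.

\begin{theorem}[\cite{W22,W23}; for $E=\emptyset$ see also \cite{ATW24}]\label{thm:weighted}
\leavevmode
\begin{enumerate}
\item The function $\inv$ is well defined and upper semicontinuous, with values in a well-ordered set depending only on $\dim X$.
\item If $V(\cI)\neq\emptyset$, the maximum locus of $\inv$ is the smooth support of a unique admissible center $\cJ$ whose label is $\max\inv$. The invariant and the center realizing it at a point commute with smooth morphisms and extensions of $K$.
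\item The weighted blow-up $X_1\to X$ of $\cJ$ is proper and is an isomorphism off the support of $\cJ$. The stack $X_1$ is smooth and Deligne--Mumford, and the exceptional divisor $D$ together with the strict transform of $E$ is an SNC divisor $E_1$. We have $\cI\cO_{X_1}=\cO(-wD)\,\cI_1$ for an ideal $\cI_1$, the \emph{controlled transform}, and $\max\inv(\cI_1)<\max\inv(\cI)$.
\item If $\cI$ contains a free parameter $z$, then $\inv_p(\cI)=(1,\inv_p(\cI|_{V(z)}))$ for $p\in V(\cI)$, and the center of $\cI$ is obtained from that of $\cI|_{V(z)}$ by adjoining $z$.
\end{enumerate}
\end{theorem}

Part (4) is needed only for the non-embedded theorem.

\subsection{The invariant of an NC point}

Write $c^{[j]}$ for the entry $c$ repeated $j$ times. For $r,d,s,k$ as in Definition~\ref{def:nc}, put
\[
\beta=\bigl(1^{[r]},\,d^{[s]},\,d_+^{[k-s]}\bigr).
\]

\begin{lemma}\label{lem:value}
If \eqref{eq:nc} holds at $p$, then $\inv_p(\cI)=\beta$.
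\end{lemma}

\begin{proof}
Work in $\cO^{\sh}_{X,p}$, and let $u$ be the adapted system containing $y$ and $x$. The center $(y_1,\dots,y_r,x_1^d,\dots,x_k^d)$ is admissible and has label $\beta$.

Consider an admissible center with label at least $\beta$, given by parameters $u'_i$, exponents $c_i$ and valuation $v$. The matrix expressing $u$ in terms of $u'$ modulo $\fm_p^2$ is invertible. After renumbering, we may thus assume that $u_i'$ occurs in the linear part of $u_i$ for every $i$. This matches divisorial parameters with divisorial ones, hence free with free. Writing $c(u_i)=c_i$, it also gives $v(u_i)\le1/c(u_i)$. Admissibility now implies
\[
c(y_i)\le1,\qquad \sum_j a_j/c(x_j)\ge1 .
\]
Since the label is at least $\beta$, all its entries are at least $1$. So $c(y_i)=1$, which accounts for the first $r$ entries. The remaining entries are then at least $d$, so $c(x_j)=d$ for all $j$. The label thus contains all entries of $\beta$, and any further finite entry would make it smaller than $\beta$.
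\end{proof}

\begin{lemma}\label{lem:bound}
Let $p\in V(\cI)$ satisfy $\inv_p(\cI)\le\beta$. Then:
\begin{enumerate}
\item $\cI_p$ contains a free family $y_1,\dots,y_r$;
\item on $Z=V(y_1,\dots,y_r)$ we have $\ord_p(\cI\cO_Z)\le d$;
\item if $\cI\cO_{Z,p}=(f)$ with $\ord_pf=d$, then the initial form $\init_pf$ is not a polynomial in the divisorial parameters and fewer than $s$ further linear forms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the family of divisorial parameters at $p$. If (1), (2) or (3) fails, then respectively
\[
\cI_p\subset(y',e)+\fm_p^2,\qquad
\cI_p\subset(y)+\fm_p^{d+1},\qquad
\cI_p\subset(y)+(z,e)^d+\fm_p^{d+1}.
\]
Here $y'$ is a maximal free family in $\cI_p$ and has fewer than $r$ members, while $(y,z)$ is free and $z$ has fewer than $s$ members. In each case let $u$ denote the remaining members of an adapted system. Then the center $(y',e,u^2)$, $(y,u^{d+1})$ or $(y,z^d,e^d,u^{d+1})$, respectively, is admissible and has label greater than $\beta$.
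\end{proof}

\section{Splitting of Equimultiple Hypersurfaces}\label{sec:split}

In \S\ref{sec:equi} and \S\ref{sec:disc}, the field $K$ is algebraically closed, $Z$ is a smooth variety, $p\in Z$ is a closed point, and $\eta\in Z$ is a point whose closure contains $p$. Recall that $\ord_\eta h\le\ord_ph$ for every nonzero $h\in\cO_{Z,p}$. We call $h$ \emph{equimultiple} if equality holds.

\subsection{Equimultiple functions}\label{sec:equi}

\begin{lemma}\label{lem:equi}
Every factor of an equimultiple function $h$ is equimultiple. In particular, every component of $V(h)$ through $p$ contains $\eta$.
\end{lemma}

\begin{proof}
The function $\ord_p-\ord_\eta$ is nonnegative, and additive on products.
\end{proof}

\subsection{The discriminant}\label{sec:disc}

We use two classical theorems. One is Weierstrass preparation for algebraic power series, that is, in the henselization of $\cO_{Z,p}$ \cite{Laf65}. The other is \emph{purity of the branch locus} \cite{Zar58}, \cite[X.3.1]{SGA1}: for a finite surjective morphism from a normal variety to a smooth variety $W$, the set of points of $W$ over which it is not \'etale is empty or of pure codimension one.

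We say that a function \emph{splits} at a point $q$ if it is a product of elements of order one in $\cO^{\sh}_{Z,q}$.

\begin{proposition}\label{prop:split}
Let $g\in\cO_{Z,p}$ be equimultiple of order $k\ge1$, and suppose that $g$ splits at $\eta$.
\begin{enumerate}
\item The initial form $\init_pg$ is a product of $k$ linear forms.
\item If no two of these forms are proportional, then $g$ splits at $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=x_1\cdots x_k$ in $\cO^{\sh}_{Z,\eta}$, with each $x_i$ of order one.

(1) In \'etale coordinates near $p$, consider the forms
\[
G_q(\xi)=\sum_{|\alpha|=k}\frac{\partial^\alpha g(q)}{\alpha!}\,\xi^\alpha ,
\]
which depend regularly on $q$. By the Leibniz rule, $G_\eta$ is the product of the differentials of the $x_i$. Products of $k$ linear forms make up a closed set, namely the cone over the image of a product of projective spaces. Hence this set also contains $G_p=\init_pg$.

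(2) The question is \'etale-local at $p$, since $\eta$ lifts to a generization of the marked point in any \'etale neighborhood. By Weierstrass preparation in a general coordinate $z$, followed by a translation of $z$, we may assume that
\[
Z=W\times\bA^1,\qquad g=z^k+b_2z^{k-2}+\dots+b_k,\qquad b_i\in\cO(W),
\]
with $W$ a smooth variety. As $g$ has order $k$ at $p$ and at $\eta$, the derivative $\partial_z^{k-1}g=k!\,z$ vanishes at both points. So $p=(p_0,0)$ and $\eta=(\eta_0,0)$. Restricting $\partial_z^{k-i}g$ to $z=0$ shows that $b_i$ has order at least $i$ at $p_0$ and at $\eta_0$.

\emph{The discriminant $\Delta\in\cO(W)$ of $g$ is equimultiple.} It is a weighted homogeneous polynomial of degree $k(k-1)$ in the $b_i$, where $b_i$ has weight $i$. Hence $\ord_{\eta_0}\Delta\ge k(k-1)$. Its part of degree $k(k-1)$ at $p_0$ is the discriminant of $\init_pg$, which is nonzero by hypothesis. So both orders equal $k(k-1)$. By Lemma~\ref{lem:equi},
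\begin{equation}\label{eq:key}
\text{every component of $V(\Delta)$ through $p_0$ contains $\eta_0$.}
\end{equation}

The hypersurface $H=V(g)$ is finite and flat of degree $k$ over $W$, and is \'etale off $V(\Delta)$. In particular, it is reduced. Let $\widetilde H$ be its normalization and $B\subset V(\Delta)$ the branch locus of $\widetilde H\to W$. By purity, $B$ is a union of components of $V(\Delta)$.

\emph{The point $\eta_0$ is not in $B$.} Indeed, $g(\eta_0,z)=z^k$, so $\eta$ is the only point of $H$ over $\eta_0$. Over an \'etale neighborhood of $\eta$, the normalization is the disjoint union of the branches $V(x_i)$. Each branch is \'etale over $W$ at $\eta$, because $\prod_i\partial_zx_i(\eta)=\partial_z^kg/k!=1$.

By \eqref{eq:key}, it follows that $p_0\notin B$. Thus $\widetilde H$ becomes a disjoint union of $k$ sections over $\cO^{\sh}_{W,p_0}$. The restrictions $\varphi_i$ of $z$ to these sections are the $k$ roots of $g$, and they vanish at $p_0$. Therefore $g=\prod(z-\varphi_i)$ splits at $p$.
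\end{proof}

\subsection{Proof of the Center Theorem~\ref{thm:center}}

By Theorem~\ref{thm:weighted}(2), applied on the open sets $\{\inv\le\gamma\}$, the component $C$ is smooth, hence irreducible. Since the NC locus is open, it contains the generic point $\eta$ of $C$. After passing to an \'etale chart and extending $K$, we may assume that $X$ is a scheme and $K$ is algebraically closed.

Fix a presentation \eqref{eq:nc} at $\eta$, and let $p\in C$ be a closed point. It suffices to show that $\cI$ is NC at $p$ with $k$ exponents: generization preserves NC and can only delete exponents, so all points of $C$ will then have the type of $\eta$. By Lemma~\ref{lem:value} we have $\inv_p(\cI)=\inv_\eta(\cI)=\beta$, so Lemma~\ref{lem:bound} applies at $p$.

\medskip\noindent\textbf{Step 1: reduction to one equation.}
Choose a free family $y_1',\dots,y_r'$ in $\cI_p$. It is also free at $\eta$, and we may take it as the family $y$ in \eqref{eq:nc}. Indeed, write $y'=My+hx^a$ at $\eta$. Unless $d=s=1$, the linear part of $x^a$ is zero or divisorial, so the matrix $M$ is invertible. If $d=s=1$, then $\cI$ is generated at $\eta$ by a free family of $r+1$ elements, and $y'$ extends to such a family.

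Put $Z=V(y)$. In the factorial ring $\cO_{Z,p}$ write $\cI\cO_{Z,p}=f\cdot\cI'$, where $f$ is the greatest common divisor. The ideal $\cI'$ is principal at $\eta$ and vanishes on no divisor, so it is trivial at $\eta$. Hence $f$ equals $x^a$ at $\eta$ up to a unit, and Lemma~\ref{lem:bound}(2) gives
\[
d=\ord_\eta f\le\ord_pf\le\ord_pf+\ord_p\cI'\le d .
\]
Thus $\cI\cO_{Z,p}=(f)$, and $f$ is equimultiple of order $d$.

\medskip\noindent\textbf{Step 2: the tangent cone.}
Let $g$ be the product of the distinct prime factors of $f$. It is equimultiple by Lemma~\ref{lem:equi}. Reducedness is preserved by localization and strict henselization, so $g$ equals $x_1\cdots x_k$ in $\cO^{\sh}_{Z,\eta}$ up to a unit. By Proposition~\ref{prop:split}(1), $\init_pg=\ell_1\cdots\ell_k$ with $\ell_i$ linear.

For $j>s$ we may take $x_j$ to be an equation at $p$ of a component of $E$. It is prime in $\cO_{Z,p}$ and divides $g$ at $\eta$, hence at $p$. We may therefore assume that $\ell_j$ is proportional to $\init_px_j$ for $j>s$. Since $f$ divides a power of $g$, the form $\init_pf$ is a constant times a monomial in the $\ell_i$. By Lemma~\ref{lem:bound}(3), the forms $\ell_1,\dots,\ell_s$ are linearly independent modulo all divisorial parameters at $p$. In particular, $\ell_1,\dots,\ell_k$ are linearly independent.

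\medskip\noindent\textbf{Step 3: the branches.}
By Proposition~\ref{prop:split}(2), $g=g_1\cdots g_k$ in $\cO^{\sh}_{Z,p}$ with $\init_pg_i=\ell_i$. By unique factorization, $g_j$ is a unit times $x_j$ for $j>s$, and $f$ is a unit times a product of positive powers of $g_1,\dots,g_k$. By Step~2, lifts of $g_1,\dots,g_s$ to $\cO^{\sh}_{X,p}$ form a free family together with $y$. Hence $\cI$ is NC adapted to $E$ at $p$, with $k$ exponents. \qed

\section{Proofs of the Desingularization Theorems}

\subsection{Proof of Theorem~\ref{thm:princ}}

Suppose that the closed set $T=X\smallsetminus X^{\nc}_*$ is nonempty, and let $\gamma$ be the maximum of $\inv$ on $T$. The set $S=T\cap\{\inv\ge\gamma\}$ is closed in $X$. By the Center Theorem, it is a union of connected components of $\{\inv=\gamma\}$. Remove the other components from the open set $\{\inv\le\gamma\}$. This leaves an open neighborhood $U$ of $T$ on which the maximum locus of $\inv$ is exactly $S$.

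Theorem~\ref{thm:weighted} gives a center on $U$ with support $S$. Since $S$ is closed in $X$, this is a center on $X$. Let $\sigma\colon X_1\to X$ be its weighted blow-up. The space, the boundary and the ideal are unchanged over $X^{\nc}_*$. Hence $X_1\smallsetminus(X_1)^{\nc}_*$ lies in $\sigma^{-1}(U)$, where $\inv<\gamma$ by Theorem~\ref{thm:weighted}(3).

Now iterate. The values of $\inv$ are well ordered, so $T$ is empty after finitely many steps. This proves (1)--(4). Item (5) follows from the definition of the controlled transform. In the situation of (6), both factors in (5) are \'etale-locally generated by monomials in one adapted system.

For functoriality, it remains to see that the NC condition and the type are compatible with a smooth morphism $X'\to X$. They clearly pull back. For the converse, we may assume that $K$ is algebraically closed, that $X'=X\times\bA^m$, and that \eqref{eq:nc} holds at a closed point $(p,0)$. By Lemma~\ref{lem:value}, $V(y,x)$ is locally the level set of $\inv$ through $(p,0)$, so it contains the fiber over $p$ near that point. Thus $y$, $x$ and all divisorial parameters vanish on the fiber. They therefore remain independent on $X\times\{0\}$, which gives \eqref{eq:nc} at $p$. \qed

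\subsection{Proof of Theorem~\ref{thm:emb}}

The ideal of the strict transform contains the controlled transform. Enlarging an ideal can only remove admissible centers, so it cannot increase $\inv$. The preceding proof therefore applies with the strict transform taken at each step. \qed

\subsection{Proof of Theorem~\ref{thm:nonemb}}

This is the standard gluing argument; compare \cite[\S8]{ATW24}. Cover $Y$ by finitely many affine \'etale charts and embed them in smooth schemes of one dimension $n>\dim Y$. Apply Theorem~\ref{thm:emb} to the disjoint union, with $E=\emptyset$ and with $*$ the class of all (respectively, all reduced) types.

At each step, the strict transform $Y_{i+1}$ is obtained by the quotient construction of Section~\ref{sec:weighted} from the image of $\cA$ in $\cO_{Y_i}[t^{\pm1}]$. Two embeddings in smooth schemes of equal dimension are \'etale-locally isomorphic. By functoriality and induction on $i$, these subalgebras agree on overlaps, so they descend and define $Y_{i+1}\to Y_i$ globally. By Theorem~\ref{thm:weighted}(4), increasing $n$ only adjoins to the centers parameters that vanish on $Y_i$. The subalgebras, and hence $\pi\colon Y'=Y_N\to Y$, are thus independent of all choices.

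Items (1) and (2) follow from Theorem~\ref{thm:emb}. The strict transform $Y'$ has no associated point on the exceptional divisor $D$. So $D|_{Y'}$ is a Cartier divisor, and it is SNC-adapted. It lies over $Y\smallsetminus Y^{\nc}$, because all the centers do. Its complement is NC (respectively, reduced NC) and maps to $Y$ by an open immersion, hence into $Y^{\nc}$. This proves (3), and shows that $\pi^{-1}(Y^{\nc})$ is dense in $Y'$. \qed

\subsection{Proof of Theorem~\ref{thm:comp}}

As in \cite{W26}, we quote Rydh's theorem \cite{Ryd}, which is used nowhere else: a separated Deligne--Mumford stack $Y$ of finite type over $K$ is a dense open substack of a proper Deligne--Mumford stack $\overline Y$. If $Y$ is NC, then $Y\subset\overline Y^{\nc}$. Applying Theorem~\ref{thm:nonemb} to $\overline Y$ gives the required compactification. \qed

\section{Examples}

\begin{example}[The pinch point]
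Let $g=z^2-tx^2$, let $p$ be the origin, and let $\eta$ be the generic point of the $t$-axis. Then $g$ is equimultiple and splits at $\eta$, but $\init_pg=z^2$ has a repeated factor. Accordingly, the order of $\Delta=4tx^2$ jumps from $2$ to $3$. The extra component $V(t)$ misses $\eta_0$, and it is the one that carries the monodromy. The invariant detects this by jumping from $(2,2)$ to $(2,3,3)$.
\end{example}

\begin{example}[The role of the boundary]
Definition~\ref{def:nc}, like that of \cite{W26}, requires the $y_i$ to be free. This cannot be relaxed, even for smooth subschemes. Take $E=V(x_1x_2)\subset\bA^3$ and $\cI=(x_1+x_2,\,tx_1)$. The invariant equals $(1_+,1_+)$ along the whole $t$-axis. For $t\ne0$ the ideal is $(x_1,x_2)$, whereas at the origin it is not monomial in any adapted system.
\end{example}

\begin{thebibliography}{ATW24}

\bibitem[AT26]{AT26} D.~Abramovich and M.~Temkin, \emph{Partial desingularization up to normal-crossings in characteristic 0 and 2}, arXiv:2602.15612.

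\bibitem[ATW24]{ATW24} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024), 1557--1587.

\bibitem[BB26]{BB26} A.~Belotto da Silva and E.~Bierstone, \emph{Group-circulant singularities and partial desingularization preserving normal crossings}, arXiv:2602.09114.

\bibitem[BBB26]{BBB26} A.~Belotto da Silva, F.~Bernard and E.~Bierstone, \emph{Formal splitting and stack-theoretic normal crossings desingularization}, arXiv:2603.19365.

\bibitem[BBR22]{BBR22} A.~Belotto da Silva, E.~Bierstone and R.~Ronzon Lavie, \emph{Partial desingularization}, arXiv:2211.15713.

\bibitem[BM12]{BM12} E.~Bierstone and P.~D.~Milman, \emph{Resolution except for minimal singularities I}, Adv. Math. \textbf{231} (2012), 3022--3053.

\bibitem[Kol08]{Kol08} J.~Koll\'ar, \emph{Semi log resolution}, arXiv:0812.3592.

\bibitem[Laf65]{Laf65} J.-P.~Lafon, \emph{S\'eries formelles alg\'ebriques}, C. R. Acad. Sci. Paris \textbf{260} (1965), 3238--3241.

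\bibitem[McQ20]{McQ20} M.~McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. \textbf{30} (2020), 858--909.

\bibitem[Ryd]{Ryd} D.~Rydh, \emph{Compactification of tame Deligne--Mumford stacks}, preprint.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sza94]{Sza94} E.~Szab\'o, \emph{Divisorial log terminal singularities}, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\bibitem[W22]{W22} J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\bibitem[W23]{W23} J.~W{\l}odarczyk, \emph{Weighted resolution of singularities. A Rees algebra approach}, in: New Techniques in Resolution of Singularities, Oberwolfach Semin. 50, Birkh\"auser, 2023.

\bibitem[W26]{W26} J.~W{\l}odarczyk, \emph{Resolution except for the normal-crossing locus and Galois actions}, arXiv:2602.14266.

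\bibitem[Zar58]{Zar58} O.~Zariski, \emph{On the purity of the branch locus of algebraic functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 791--796.

\bibitem[Zar65]{Zar65} O.~Zariski, \emph{Studies in equisingularity I, II}, Amer. J. Math. \textbf{87} (1965), 507--536, 972--1006.

\end{thebibliography}

\end{document}
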